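\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Hurley's theorem on the graded traces\\
of holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurley determined which modular forms are graded traces of a strongly rational
holomorphic vertex operator algebra $V$ with central charge $c\le 24$ and
$V_1\ne0$. We give a one-page proof from Zhu's general theory, using no
classification results and no root systems. One weight-one vector of nonzero
norm forces the graded traces, multiplied by $\eta^c$, to form an ideal of
modular forms that is stable under the Serre derivative. The theorem then
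follows by differentiating the character of $V$. For arbitrary $c$, the same
argument realizes all modular forms of sufficiently large weight.
\end{abstract}

\section{Introduction}

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a strongly rational holomorphic vertex
operator algebra (VOA). That is, $V$ is rational and $C_2$-cofinite, it is its
own unique simple module, $V_0=\C\vac$, and $L(1)V_1=0$. We exclude $V=\C\vac$,
so the central charge $c$ is a positive multiple of $8$. The \emph{graded trace}
of $v\in V$ is
\[
Z(v)=\tr_V o(v)\,q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},
\]
where $o(v)=v(n-1)$ for $v\in V_n$, extended linearly. Let $M=\bigoplus_k M_k$
be the ring of holomorphic modular forms for $SL_2(\mathbb Z)$. Let $\eta$ be
Dedekind's function, $\Delta=\eta^{24}$, and $J=q^{-1}+196884q+\cdots$ the
modular invariant with constant term zero.

\begin{theorem}[Hurley]\label{main}
\leavevmode
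\begin{enumerate}
\item[(a)] If $c=8$ or $16$, then
$\displaystyle Z(V)=\eta^{-c}\bigoplus_{k\ge c/2}M_k$.
\item[(b)] If $c=24$ and $V_1\neq0$, then
$\displaystyle Z(V)=\C\,(J+\dim V_1)\oplus\Delta^{-1}\bigoplus_{k\ge14}M_k$.
\end{enumerate}
\end{theorem}

This statement comprises Theorems 1.1 and 1.3 and Corollaries 1.2 and 1.4 of
\cite{H}.

\paragraph{Previous work.}
Zhu \cite{Zhu} proved that graded traces are modular; see also \cite{DLM}.
Dong and Mason \cite{DM1} determined $Z(V)$ for the moonshine module, where
$V_1=0$. Dong, Mason and Nagatomo \cite{DMN} determined the graded traces of
free bosons. They also realized all cusp forms in the $E_8$ lattice VOA, using
a theorem of Waldspurger on theta series.

Hurley's is the only earlier proof of Theorem~\ref{main} that I know. It uses
the classification for $c\le16$ and the structure of the Lie algebra $V_1$ for
$c=24$, both from \cite{DM2}. For $c=8$ it invokes \cite{DMN}. For $c=16$ and
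$24$ it constructs a weight-four vector with trace zero on $V_0$ and nonzero
trace on $V_1$. This takes a long computation of quartic traces, followed by a
case analysis according to the type of $V_1$. The vector is then replaced by a
Virasoro highest-weight vector, so that results of \cite{DM1} apply.

\paragraph{What is new.}
We replace all of these steps by Lemma~\ref{ideal}: if $V_1\neq0$, then the
whole space $\eta^cZ(V)$ is an ideal of $M$ stable under the Serre derivative.
After that, the only trace we need to know is the character $Z(\vac)$. The lemma
holds for every $c$, which also gives a result beyond $c=24$
(Corollary~\ref{large}).

The induction in the lemma is modelled on the proof of
\cite[Proposition 2(b)]{DM1}, which treats the Virasoro module generated by a
highest-weight vector of positive weight. That proof uses the vectors
$L[-2]L[-1]^{2r}v$, which vanish for $v=\vac$, the case that matters most here.
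We use Heisenberg modes instead, as \cite[\S3]{DMN} does for free bosons. The
observation that makes the induction work on all of $V$ is that the
annihilation operator $h[1]$ is surjective.

\section{Standard facts}\label{facts}

This section lists what the proof quotes. None of it is specific to small
central charge.

\paragraph{Modular forms \cite[\S\S2, 5.1]{Za}.}
For $k\ge1$ put
\[
G_{2k}=-\frac{B_{2k}}{(2k)!}+\frac{2}{(2k-1)!}\sum_{n\ge1}\sigma_{2k-1}(n)q^n .
\]
Then $G_{2k}\in M_{2k}$ for $k\ge2$. We have $M=\C[Q,R]$, where
$Q=1+240q+\cdots$ and $R=1-504q-\cdots$ are scalar multiples of $G_4$ and $G_6$.
The cusp forms are the multiples of $\Delta=(Q^3-R^2)/1728$. The Serre
derivative is the derivation $D$ of $M$ given by
$D=q\frac{d}{dq}+kG_2\colon M_k\to M_{k+2}$. It multiplies the constant term of
a form of weight $k$ by $-k/12$, and
\[
DQ=-R/3,\qquad DR=-Q^2/2,\qquad D\Delta=0 .
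\]

\paragraph{Zhu's theory \cite{Zhu,DLM}.}
The operators $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_n a[n]z^{-n-1}$ define a second
VOA structure on $V$, isomorphic to the first. Write $L[n]$ for its Virasoro
modes and $V_{[n]}$ for its weight spaces. Put
\[
F(v)=\eta^c\,Z(v).
\]
Zhu's modularity theorem gives
\begin{equation}\label{mod}
F(V_{[n]})\subseteq M_{n+c/2}.
\end{equation}
(The theorem allows a character of $SL_2(\mathbb Z)$. But $F(v)$ is a power
series in $q$, so it is fixed by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, whose conjugates
generate the group.) For $a,b\in V$, Zhu's recursion formulas give
\begin{align}
F(a[1-2k]b)&=\sum_{j\ge0}\binom{2k+2j-1}{2k-2}G_{2k+2j}\,F(a[2j+1]b)
\qquad(k\ge2),\label{rec}\\
F(L[-2]b)&=DF(b)+\sum_{k\ge2}G_{2k}\,F(L[2k-2]b).\label{vir}
\end{align}
Both sums are finite. The underlying identities for $Z$ hold in every VOA; see
\cite[\S4.3]{Zhu}. In the form used here they are
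\cite[Corollary 2.2.2]{DMN} with $r=2k-1$, and \cite[(2.1)]{DM1}. We have
multiplied them by $\eta^c$, using $q\,d\eta/dq=-\frac12G_2\eta$ in the second.

\paragraph{The form on $V_1$ \cite{Li}.}
Since $V$ is simple, $V_0=\C\vac$ and $L(1)V_1=0$, Li's theorem gives a
nondegenerate symmetric invariant bilinear form on $V$ with $(\vac,\vac)=1$.
Distinct weight spaces are orthogonal, and $a(1)b=-(a,b)\vac$ for $a,b\in V_1$.
So if $V_1\ne0$, some $a\in V_1$ satisfies $a(1)a=\vac$. Skew-symmetry gives
$a(0)a=0$. Passing to the isomorphic square-bracket VOA, we obtain
$h\in V_{[1]}$ with $h[1]h=\vac$ and $h[0]h=0$. The commutator formula then reads
\begin{equation}\label{weyl}
h[1]\,h[-1]-h[-1]\,h[1]=\mathrm{id}_V .
\end{equation}
Note that $h[m]$ maps $V_{[n]}$ to $V_{[n-m]}$.

\section{The proof}

Let $I=F(V)$. By \eqref{mod}, this is a graded subspace of $M$.

\begin{lemma}\label{ideal}
If $V_1\neq0$, then $I$ is an ideal of $M$ and $DI\subseteq I$.
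\end{lemma}

\begin{proof}
We show by induction on $n$ that $G_{2k}F(v)\in I$ for all $v\in V_{[n]}$ and
all $k\ge2$. There is nothing to prove for $n<0$. Given $v\in V_{[n]}$, put
\[
b=\sum_{i=0}^{n}\frac{(-1)^i}{(i+1)!}\,h[-1]^{i+1}h[1]^i\,v\ \in V_{[n+1]}.
\]
By \eqref{weyl}, and since $h[1]^{n+1}v=0$,
\[
h[1]b=\sum_{i=0}^n(-1)^i\left(\frac{h[-1]^ih[1]^i}{i!}
+\frac{h[-1]^{i+1}h[1]^{i+1}}{(i+1)!}\right)v=v .
\]
So \eqref{rec} with $a=h$ reads
\[
F(h[1-2k]b)=(2k-1)\,G_{2k}F(v)
+\sum_{j\ge1}\binom{2k+2j-1}{2k-2}G_{2k+2j}\,F(h[2j+1]b).
\]
The left side lies in $I$ by definition. Each term of the sum lies in $I$ by
induction, because $h[2j+1]b\in V_{[n-2j]}$. Hence $G_{2k}F(v)\in I$.

Since $G_4$ and $G_6$ generate $M$, the space $I$ is an ideal. Now \eqref{vir}
gives $DI\subseteq I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $d=\dim V_1$ and
\[
\Theta=F(\vac)=1+(d-c)q+\cdots\ \in I\cap M_{c/2}.
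\]
For $c=8$ or $16$ this forces $\Theta=Q$ or $Q^2$, so $d=248$ or $496$. Thus
Lemma~\ref{ideal} applies in both (a) and (b). The forms
$\Theta,D\Theta,D^2\Theta,\dots$ lie in $I$ and have nonzero constant terms, and
there is one in each even weight $k\ge c/2$. To prove $M_k\subseteq I$ for such
a $k$, it is therefore enough to show that $I$ contains the cusp forms of weight
$k$. For odd $k$ we have $M_k=0$.

(a) Here $Q^2\in I$, and $D^2(Q^2)=\frac13Q^3+\frac29R^2$. Hence $I$ contains
\[
5Q\cdot Q^2-9D^2(Q^2)=2(Q^3-R^2)=3456\,\Delta ,
\]
and with it every cusp form. So $M_k\subseteq I$ for all $k\ge c/2$.

(b) Here $\Theta=Q^3+(d-744)\Delta$, so $D\Theta=-Q^2R$ and
$D^2\Theta=\frac12Q^4+\frac23QR^2$. Hence $I$ contains
\[
7Q\Theta-6D^2\Theta=4Q(Q^3-R^2)+7(d-744)Q\Delta=(7d+1704)\,Q\Delta .
\]
The coefficient is positive, so $I$ contains $Q\Delta$ and
$R\Delta=-3D(Q\Delta)$. The ideal generated by these two forms contains every
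cusp form of weight greater than $12$. So $M_k\subseteq I$ for all $k\ge14$.

Finally, by \eqref{mod}, $I$ is zero in weights below $c/2$, and in weight $c/2$
it is $F(V_{[0]})=\C\Theta$. In case (b) we have $M_{13}=0$ and
$\Theta/\Delta=J+d$. Dividing by $\eta^c$ gives both equalities.
\end{proof}

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\paragraph{An explicit weight-four vector.}
Formulas \eqref{rec} and \eqref{vir}, with $G_4=Q/720$, give
\[
F(h[-3]h)=\tfrac1{240}Q\Theta,\qquad
F(L[-2]^2\vac)=D^2\Theta+\tfrac{c}{1440}Q\Theta .
\]
The identities displayed in parts (a) and (b) of the proof thus become
\begin{align*}
Z\bigl(136\,h[-3]h-L[-2]^2\vac\bigr)&=384\,\eta^8 &&(c=16),\\
Z\bigl(284\,h[-3]h-L[-2]^2\vac\bigr)&=\bigl(284+\tfrac76d\bigr)\,Q &&(c=24).
\end{align*}
These vectors have trace zero on $V_0$ and nonzero trace on $V_1$. This recovers
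Hurley's main lemma \cite[Lemma 4.2]{H}, with a formula for the vector that does
not depend on the Lie algebra $V_1$.

\paragraph{The hypothesis $V_1\neq0$ is needed.}
If $c=24$ and $V_1=0$, then the coefficient of $q^0$ vanishes in every $Z(v)$.
So $Z(\vac)=J$ is a graded trace and $QJ=q^{-1}+240+\cdots$ is not. The
conclusions of Lemma~\ref{ideal} and Theorem~\ref{main}(b) both fail.

\paragraph{Arbitrary central charge.}
In large weight, the restriction $c\le24$ can be dropped.

\begin{corollary}\label{large}
Let $V$ be a strongly rational holomorphic VOA of any central charge $c$, with
$V_1\ne0$. Then $\eta^{-c}M_k\subseteq Z(V)$ for all sufficiently large $k$.
\end{corollary}

\begin{proof}
The form $\Theta=F(\vac)\in I$ does not vanish at $i\infty$. If it has order
$m\ge0$ at a point $\tau$ of the upper half-plane $\mathbb H$, then
$D^m\Theta\in I$ does not vanish at $\tau$, since $D$ lowers a positive order of
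vanishing by exactly one. So the homogeneous elements of $I$ have no common zero
in $\mathbb H\cup\{i\infty\}$.

Regard $M=\C[Q,R]$ as the ring of polynomial functions on $\C^2$. Every nonzero
point of $\C^2$ equals $(\lambda^4Q(\tau),\lambda^6R(\tau))$ for some
$\lambda\neq0$ and $\tau\in\mathbb H\cup\{i\infty\}$. So the ideal $I$ has no
zero outside the origin. By the Nullstellensatz it contains a power of $Q$ and a
power of $R$, and hence every monomial in $Q$ and $R$ of sufficiently large
weight.
\end{proof}

\begin{thebibliography}{DMN}

\bibitem[DLM]{DLM}
C.~Dong, H.~Li and G.~Mason,
\emph{Modular-invariance of trace functions in orbifold theory and generalized
Moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem[DM1]{DM1}
C.~Dong and G.~Mason,
\emph{Monstrous Moonshine of higher weight},
Acta Math. \textbf{185} (2000), 101--121. Numbering as in arXiv:math/9803116.

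\bibitem[DM2]{DM2}
C.~Dong and G.~Mason,
\emph{Holomorphic vertex operator algebras of small central charge},
Pacific J. Math. \textbf{213} (2004), 253--266.

\bibitem[DMN]{DMN}
C.~Dong, G.~Mason and K.~Nagatomo,
\emph{Quasi-modular forms and trace functions associated to free boson and
lattice vertex operator algebras},
Internat. Math. Res. Notices (2001), no.~8, 409--427.
Numbering as in arXiv:math/0004132.

\bibitem[H]{H}
K.~L.~Hurley,
\emph{The space of graded traces for holomorphic VOAs of small central charge},
arXiv:math/0606282 (2006).

\bibitem[Li]{Li}
H.~Li,
\emph{Symmetric invariant bilinear forms on vertex operator algebras},
J. Pure Appl. Algebra \textbf{96} (1994), 279--297.

\bibitem[Za]{Za}
D.~Zagier,
\emph{Elliptic modular forms and their applications},
in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\bibitem[Zhu]{Zhu}
Y.~Zhu,
\emph{Modular invariance of characters of vertex operator algebras},
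J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
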